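# Hyperbolic decoupling and inertial manifolds of generic dissipative systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that, when the tangent space of a dissipative system splits into $N$ physical modes and a hyperbolically decoupled remainder, the physical modes are tangent to an inertial manifold of dimension $N$. We prove this for an open and dense set of small perturbations of any semilinear parabolic equation whose Lyapunov exponents satisfy an explicit inequality. The perturbations are autonomous and small in $C^s$, for any given finite $s$, and no spectral gap is assumed. If decoupling occurs at infinitely many indices, the conclusion holds at all large ones with no further hypothesis. For well-separated rates the inequality becomes $N>2d$, where $d$ bounds the Lyapunov dimension. We also construct reaction-diffusion systems for which the conjecture fails robustly. They show that the factor 2 is optimal.

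## I. Introduction

Many dissipative partial differential equations behave, after a transient, as if they had finitely many degrees of freedom. An inertial manifold makes this precise: it is a finite-dimensional invariant manifold that contains the global attractor and attracts all solutions exponentially [1]. Existence proofs rely on special structure, such as spectral gaps or spatial averaging [1–3], and they give only upper bounds on the dimension.

Can the right dimension be read from the linearized dynamics? Takeuchi, Yang, Ginelli, Radons and Chaté [4], following Ref. [5], studied this numerically for the Kuramoto-Sivashinsky (KS) and complex Ginzburg-Landau equations and for lattices. They found finitely many "physical" Lyapunov modes, decoupled from all the remaining "spurious" ones. They conjectured that the physical modes span the tangent space of an inertial manifold at each point of the global attractor. Later support for this conjecture is also numerical [6–8].

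The difficulty is that decoupling concerns infinitesimal perturbations. Two distant states on the attractor may still converge to each other along a spurious direction. Bonatti and Crovisier [9] proved that, for diffeomorphisms, such a *strong connection* is the only obstruction to an invariant manifold. Chen [10] extended this to maps of Banach spaces. These results do not say when strong connections are absent, and linear data alone do not decide it.

Here we show that Lyapunov exponents do decide it for generic equations, once there are enough physical modes. The heuristic count is that pairs of states on a $d$-dimensional attractor have $2d$ parameters, while a connection imposes $N$ conditions. The proof must deal with two problems. The attractor changes uncontrollably under perturbation, and trajectories return to the region where the equation was perturbed.

Section II gives the definitions and results. Section III contains the main argument, which removes the strong connections. Section IV constructs the inertial manifold, and Sec. V the counterexamples. Section VI discusses earlier work and the limits of the results.

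## II. Parabolic equations with decoupled tangent space

### A. Definitions

Consider

$$\dot u+Bu=\mathcal N(u),\tag{1}$$

where $B$ is sectorial with compact resolvent on a Hilbert space $H$. The phase space is the Hilbert space $X=D(B^\alpha)$, $0\le\alpha<1$, with norm $|\cdot|$. The map $\mathcal N:X\to H$ is $C^1$, and $\mathcal N$ and $D\mathcal N$ are bounded and uniformly continuous on bounded sets. We assume that the semiflow $S_t$ has a compact global attractor $A$. This covers the one-dimensional KS and Ginzburg-Landau equations, dissipative reaction-diffusion systems and oscillator lattices. Standard smoothing and continuous-dependence estimates [11] are used freely.

We call $N$ a *decoupling index* if there is a continuous splitting $X=E_x\oplus F_x$ over $A$ with $\dim E_x=N$, $DS_tE_x=E_{S_tx}$, $DS_tF_x\subset F_{S_tx}$, and

$$\|DS_t|_{F_x}\|\le Ce^{-\gamma t}\min\{1,\ \mathfrak m(DS_t|_{E_x})\}\tag{2}$$

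for some $\gamma>0$. Here $\mathfrak m$ is the smallest singular value. This is the domination property tested in Ref. [4], required on all of $A$. The spaces $E_x$ and $F_x$ are the physical and spurious subspaces.

An *inertial manifold* is a $C^1$ submanifold $M\supset A$ with $S_tM\subset M$, such that every solution converges exponentially to a solution in $M$. It is *physical* if $T_xM=E_x$ for all $x\in A$.

Fix a ball containing $A$ in its interior. Let $\mathcal G^s$ be the Banach space of maps $G:X\to H$ that vanish outside this ball and have bounded, uniformly continuous derivatives up to order $s$. The perturbed equation has nonlinearity $\mathcal N+G$. For small $G$ it has a global attractor $A_G$, which is upper semicontinuous in $G$.

Let $J\le N$ be decoupling indices, possibly equal. Choose $\Lambda,\lambda>0$ and $\nu$ such that, on $A$,

$$\|DS_t\|\le Ce^{\Lambda t},\qquad \|DS_t|_{F^{(N)}}\|\le Ce^{-\lambda t},\qquad |\det DS_t|_{E^{(J)}}|\ge C^{-1}e^{-J\nu t}.\tag{3}$$

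Choose also $c,d>0$ such that

$$q_m:=\lim_{t\to\infty}\frac1t\log\max_A\|{\wedge^m}DS_t\|<c(d-m)\quad\text{for all }m\ge0.\tag{4}$$

The number $q_m$ bounds the sum of the first $m$ Lyapunov exponents, so $d$ bounds the Kaplan-Yorke dimension. The operators $DS_1(x)$ are uniformly compact, so $q_m/m\to-\infty$. Hence every $c$ admits a finite $d$.

### B. Results

**Theorem 1.** *Let $s\ge1$ be an integer and $\beta=\sqrt{\Lambda/(\Lambda+c)}$. Suppose that*

$$\frac{\lambda-\nu}{\lambda+\Lambda}>(s+1)\beta+(2+\beta)\frac dJ.\tag{5}$$

*Then, for all $G$ in an open and dense subset of a neighborhood of $0$ in $\mathcal G^s$, the perturbed equation has a physical inertial manifold of dimension $N$.*

Ref. [4] observed that the spurious modes are also decoupled from one another, in small groups. In that situation no inequality needs to be checked.

**Corollary.** *Suppose that Eq. (1) has infinitely many decoupling indices. For each $s$, the conclusion of Theorem 1 holds at every sufficiently large decoupling index $N$.*

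Some condition like (5) is necessary.

**Theorem 2.** *For every $k\ge1$ there is a reaction-diffusion system on the circle with a $k$-dimensional global attractor and least decoupling index $N=2k-1$, such that:*

1. *the attractor lies in no $C^1$ submanifold of dimension $N$;*
2. *no sufficiently $C^1$-small perturbation has a physical inertial manifold of dimension $N$.*

*With $J=N$, the quantities $(\lambda-\nu)/(\lambda+\Lambda)$, $\beta$ and $d$ can be made arbitrarily close to $1$, $0$ and $k$. In particular, the number 2 in (5) cannot be lowered.*

### C. Cones and related trajectories

Fix a decoupling index. Take $T$ so large that $f=S_T$ satisfies $\|Df|_{F_x}\|\le\theta(x)/4$, where $\theta(x)=\min\{1,\mathfrak m(Df|_{E_x})\}$. Let $P_x$ project onto $E_x$ along $F_x$. Extend $\theta$ and the projections $P$ continuously to a neighborhood of $A$, and put $Q=I-P$.

A vector $w$ based at $u$ has *slope* $|Q_uw|/|P_uw|$ and equivalent norm $\|w\|=\max(|P_uw|,|Q_uw|)$. It is *horizontal* if $|Q_uw|<|P_uw|$ and *vertical* otherwise. A *chord* is the difference of two points.

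We work in a small neighborhood $U$ of $A$, with $G$ small in $C^1$ and time-$T$ map $f_G$. Solutions starting close enough to $A$ stay in $U$, even under a small forcing. Let $w$ be a chord of the $\delta_0$-ball about $u\in U$, let $\tilde w$ be its image under $f_G$, based at $f_G(u)$, and let $x\in A$ be near $u$. Then

$$|P\tilde w-Df(x)P_xw|+|Q\tilde w-Df(x)Q_xw|\le\eta\|w\|,\tag{6}$$

where $\eta\to0$ as $\delta_0$, $U$ and $G$ shrink. The same holds for tangent vectors. For small $\eta$ we obtain

$$w\text{ horizontal}\ \Rightarrow\ \tilde w\text{ horizontal},\quad\|\tilde w\|\ge0.9\,\theta\|w\|,\quad\operatorname{slope}\tilde w\le\tfrac13\operatorname{slope}w+C\eta,\tag{7}$$

$$|Q\tilde w|\le0.3\,\theta\|w\|.\tag{8}$$

Write $u_n=f_G^nu$ and $w_n=u_n-v_n$. We call $u$ and $v$ *related*, $u\asymp v$, if $w_n\to0$ and $w_n$ is vertical for all large $n$. By (7) and (8),

$$u\asymp v\iff\|w_n\|\le C\prod_{j<n}\frac{\theta(u_j)}2\quad\text{for some }C\text{ and all large }n.\tag{9}$$

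Because of the margins $0.3<1/2<0.9$, this is an equivalence relation. A *strong connection* is a pair of distinct related points of the attractor.

For $G=0$, the error $\eta$ tends to zero along two converging trajectories. If they are related, the chords $w_n$ vanish or tend in direction to $F$. If not, they tend in direction to $E$, and then do so at all intermediate times as well. Thus the relation does not depend on $T$ or on the cones, and $u\asymp v$ if and only if $S_tu\asymp S_tv$.

**Lemma 1.** *Suppose $A_G$ has no strong connection and $G_k\to G$ in $C^1$. If $u^k\asymp v^k$ for $G_k$, and both points approach $A_G$, then $|u^k-v^k|\to0$.*

*Proof.* Otherwise, along a subsequence, take the last step at which the distance is at least some small fixed number. All later chords are short, and they are vertical by (7). A limit of these pairs consists of two distinct points of $A_G$ with the same property. By (8) they are related. ∎

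The next lemma is a form of the strong stable manifold theorem [12].

**Lemma 2.** *Let $D$ be a compact disc in the $\delta_0$-ball about $u$, with horizontal chords. Suppose that it contains a graph over $\{|P_u(v-u)|\le r\}$ lying in $\{\|v-u\|\le r\}$, with $r$ small. Then exactly one $v\in D$ has all its chords $u_n-v_n$ short and vertical. This point is related to $u$ and depends continuously on $u$ and $G$.*

*Proof.* Put $r_0=r$ and $r_{n+1}=\theta(u_n)r_n/2$. By (6)–(8) and Brouwer's theorem, the image of such a graph of size $r_n$ about $u_n$ contains one of size $r_{n+1}$ about $u_{n+1}$. The nested preimages give a point $v$ with $\|w_n\|\le r_n$, so its chords are vertical by (7). Two such points would have a horizontal chord that decays too fast for (7). Continuity follows from uniqueness and compactness. ∎

## III. Removal of strong connections

### A. Definitions and choice of scales

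Assume (5). Since it is strict, we may slightly increase $\Lambda$ and $\nu$, decrease $\lambda$, and then increase $\beta$. For large $T$ we then have, on $A$,

$$\|Df\|\le\tfrac12e^{\Lambda T},\qquad\|Df|_{F^{(N)}}\|\le\tfrac12e^{-\lambda T},\qquad|\det Df|_{E^{(J)}}|\ge2e^{-J\nu T}.$$

These bounds have room for the errors in (6). In particular, two solutions in $U$ of a perturbed equation, one of them forced by $g(t)$, satisfy

$$|u(t)-v(t)|\le Ce^{\Lambda t}\big(|u(0)-v(0)|+\sup|g|\big).\tag{10}$$

Constants in this section are uniform over small $G$.

Set $\kappa=c\beta/(1-\beta)$. Then

$$\kappa>\Lambda(1+1/\beta),\qquad\kappa+c=\kappa/\beta<\lambda+\Lambda.\tag{11}$$

The first inequality is equivalent to $\beta^2>\Lambda/(\Lambda+c)$. For the second, (3) and (4) give $\nu>c(1-d/J)$, while (5) gives

$$\frac{\nu+\Lambda}{\lambda+\Lambda}<1-2\beta-\frac{2d}J\le(1-\beta)\Big(1-\frac dJ\Big).$$

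Let $V\subset X$ be the span of the spaces $E^{(J)}_x$ over a fine finite net of $A$. For each point of $U$, the space $V$ contains a $J$-plane of slope less than $1/4$ for the index $J$. Fix a small $\tau>0$ such that, over times up to $2\tau$, solutions in $U$ barely move and the linearized flow barely changes unit vectors of $V$.

A *fast pair* consists of two solutions $x_t,y_t$ in $A_G$, $t\in\mathbb R$, with $x_0\ne y_0$ and $|x_t-y_t|\le Ce^{-\lambda t}$ for $t\ge0$. Every strong connection of index $N$ gives a fast pair. With $\rho=e^{-\kappa n}$, we call the pair *$n$-isolated* if $|x_t-y_t|\le ne^{-\lambda t}$ for $t\ge0$ and

$$|y_t-x_0|>\rho\ \ (|t|\le n),\qquad|x_t-x_0|>\rho\ \ (\tau\le|t|\le n).\tag{12}$$

Thus, during a long window, the two trajectories pass through a small neighborhood of $x_0$ only once.

### B. Covering of the attractor

We use the covering argument of Douady and Oesterlé [13], with a forcing term.

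**Lemma 3.** *Let $G$ and $r$ be small, and consider solutions that stay in $U$.*

*(a) If their initial values are covered by $K$ balls of radius $r$, and the forcing is at most $\varepsilon=re^{-ct}$, their values at time $t$ are covered by $CKe^{cdt}$ balls of radius $C\varepsilon$.*

*(b) The values of all such solutions on $\mathbb R$ with forcing at most $\varepsilon$ are covered by $C\varepsilon^{-d}$ balls of radius $C\varepsilon$.*

*Proof.* Pick $m_0$ with $q_{m_0}<-cm_0$. For large $T$, the image of the unit ball under $Df(x)$ has semi-axes below $e^{-cT}/8$ from the $m_0$-th on. By (4) it is covered by

$$C\max_{m<m_0}\|{\wedge^m}Df(x)\|\,e^{cmT}\le e^{cdT}$$

balls of radius $e^{-cT}/4$. So $f_G$ maps a small ball of radius $r'$ near $A$ into $e^{cdT}$ balls of radius $e^{-cT}r'/2$. The forcing adds at most $C\varepsilon$ to the radius.

Iterating with radii $C're^{-cjT}$, for a large fixed $C'$, proves (a). For (b), cover $U$ by finitely many balls of a fixed small radius and apply (a). ∎

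In infinite dimensions these balls may overlap heavily. We group them by a standard ball-growing argument [14].

**Lemma 4.** *A finite set $Z\subset X$ can be partitioned into clusters of diameter at most $20r\log_2|Z|$, using at most $1+\log_2|Z|$ colors, so that clusters of the same color are more than $10r$ apart.*

*Proof.* Grow a ball about a remaining point in steps of $10r$, until one step fails to double the number of remaining points in it. This takes at most $\log_2|Z|$ doublings. Make the inner ball a cluster of the current color, and set the last shell aside for later colors. Repeat. Each color receives at least half of the points left for it. ∎

### C. Perturbation at a single scale

**Lemma 5.** *Let $G_0$ be small, $n$ large and $\rho=e^{-\kappa n}$. There is a smooth $G_1:X\to V$ with*

$$\|G_1\|_{C^s}\le1/n,\qquad\sup|G_1|\le\rho n^{-3},$$

*and with the following property. If $G_2$ is $C^1$-small and $\sup|G_2|\le\varepsilon:=\rho e^{-cn}n^{-2}$, the equation perturbed by $G_0+G_1+G_2$ has no $n$-isolated pair.*

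*Proof.* **Random perturbation.** Put $r=\rho n^{-2}$. Solutions of the final equation solve the $G_0$-equation with forcing at most $2r/n$. By Lemma 3(b), the final attractor therefore lies within $r$ of a set $Z$ that depends only on $G_0$ and $n$, with $|Z|\le Cr^{-d}$.

Split $Z$ into clusters $Z_i$ by Lemma 4. With $\ell=1+\log|Z|=O(n)$, define

$$\psi_i(u)=\frac1\ell\log\sum_{z\in Z_i}e^{-\ell|u-z|^2/r^2}.$$

This smooth function differs from $-\operatorname{dist}(u,Z_i)^2/r^2$ by a number in $[0,1]$. Composing it with a fixed cutoff gives $\chi_i:X\to[0,1]$, equal to 1 within $2r$ of $Z_i$ and to 0 beyond $4r$.

The support of $\chi_i$ has diameter $O(nr)<\rho$, and on it $\|D^j\chi_i\|\le n^Cr^{-j}$ for $j\le s+1$. Each point lies in $O(n)$ supports. Set

$$G_1=\sum_i\chi_i\,a_i,$$

with $a_i$ independent and uniformly distributed in the ball of radius $\delta=r^sn^{-C_0}$ in $V$. For a large constant $C_0$, the stated bounds on $G_1$ hold for every choice of the $a_i$.

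**Reduction to finitely many events.** Suppose that $(x,y)$ is $n$-isolated, and choose $i$ with $x_0$ within $r$ of $Z_i$. By (12), throughout $[-n,n]$ the term $\chi_ia_i$ never acts on $y$, and it acts on $x$ only when $|t|\le\tau$.

Condition on all $a_j$ with $j\ne i$. Apply Lemma 3(a) on $[-n,-\tau]$ to the equation without the $i$-th term, treating $G_2$ as a forcing. It gives a set $Y_i$ of at most $C\varepsilon^{-d}$ points, *independent of $a_i$ and $G_2$*, containing points $\xi,\zeta$ within $C\varepsilon$ of $x_{-\tau},y_{-\tau}$. Changing the other $a_j$ by $\varepsilon/n$ only adds a forcing $O(\varepsilon)$. So $Y_i$ can be taken constant on small cells of these parameters, and all events below are measurable.

We now drop $G_2$. Let $\xi^a(t)$ start from $\xi$ at time $-\tau$, with the term $\chi_ia$ present until time $\tau$ and absent afterwards. Let $\zeta(t)$ start from $\zeta$ with that term always absent.

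Choose $t_*\in\tau+T\mathbb N$ within $T$ of $(\kappa+c)n/(\lambda+\Lambda)$. By (11), $t_*\le n$. Also $\varepsilon e^{\Lambda t_*}\le Ce^{-\lambda t_*}$. Hence (10) gives

$$|\xi^{a_i}(t_*)-\zeta(t_*)|\le Cne^{-\lambda t_*}.\tag{13}$$

Moreover, for every $a$, the solution $\xi^a$ stays within $C(\varepsilon+\delta)\ll r$ of $x$ on $[-\tau,\tau]$. Since $|\dot x|\le C$,

$$\omega(a):=\int_{-\tau}^{\tau}\chi_i(\xi^a(t))\,dt\ge r/C\quad\text{for all }|a|\le\delta.\tag{14}$$

Condition (14) does not involve $a_i$. It suffices to show that, with positive probability, no triple $(i,\xi,\zeta)$ satisfying (14) also satisfies (13).

**Probability of one event.** Use the cones of index $J$. Slice the ball of parameters $a$ parallel to a $J$-plane of $V$ that has slope less than $1/4$ at $\xi$. For $b\in V$, variation of constants and the choice of $\tau$ give

$$\partial_a\xi^a(\tau)\,b=\omega(a)\big(b+O(\eta'|b|)\big),$$

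with $\eta'$ as small as we like. Each slice is convex. It is therefore mapped to a disc with horizontal chords, and $a\mapsto P\xi^a(\tau)$ has Jacobian at least $(r/C)^J$ on it.

Until time $t_*$ this disc has diameter at most $C\delta e^{\Lambda n}\to0$. Take the projections along the orbit of one of its points. By (7) the chords remain horizontal, and by (6) each step multiplies the Jacobian by at least $e^{-J\nu T}$. Thus $a\mapsto P\xi^a(t_*)$ is injective on the slice, with Jacobian at least $C^{-1}r^Je^{-J\nu t_*}$.

By change of variables and Fubini's theorem, (13) has conditional probability at most

$$C\left(\frac{n\,e^{-(\lambda-\nu)t_*}}{r\delta}\right)^J.$$

**Union bound.** There are at most $Cr^{-d}\varepsilon^{-2d}$ triples. The total probability is therefore at most

$$n^C\exp\left\{n\left[d(3\kappa+2c)+J(s+1)\kappa-J(\kappa+c)\frac{\lambda-\nu}{\lambda+\Lambda}\right]\right\}.$$

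Divide the bracket by $J(\kappa+c)$ and use $\kappa/(\kappa+c)=\beta$. It is negative precisely by (5). ∎

### D. Recurrences

A fast pair need not be isolated at a given scale. The next lemma shows that returns cannot obstruct isolation at all scales.

**Lemma 6.** *Let $n_{k+1}=n_k/\beta$. If $A_G$ contains a fast pair, it contains one that is $n_k$-isolated for infinitely many $k$.*

*Proof.* Let $(x,y)$ be fast and put $\rho_k=e^{-\kappa n_k}$.

**Exact returns.** Suppose that one of the two solutions passes through $x_0$ or $y_0$ at a time $p>0$. Exchanging them if necessary, we have $x_p=y_0$ or $y_p=y_0$. In either case $|x_{t+p}-x_t|\le Ce^{-\lambda t}$. Hence $z_t=\lim_jx_{t+jp}$ is a $p$-periodic, possibly constant, solution, and $|x_t-z_t|\le Ce^{-\lambda t}$.

The point $x_0$ is not periodic. Otherwise $x_t=z_t$ for $t\ge0$, which in either case forces $x_0=y_0$. So $x_0$ has positive distance from the orbit of $z$ and from $\{x_t:t\ge\tau\}$.

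A past return $|x_{-t}-x_0|\le\rho_k$ with $\tau\le t\le n_k$ would give $|x_t-x_0|\le C\rho_ke^{\Lambda n_k}\to0$, which is impossible. Thus $(x,z)$ is $n_k$-isolated for all large $k$.

**Approximate returns.** Now assume there is no exact return. Fix a large constant $C_1$. Say that $x_0$ is *revisited at level $k$* if $x_p$ or $y_p$ is within $C_1\rho_ke^{\Lambda n_k}$ of it for some $p\in[0,n_{k+1}]$, where $p\ge\tau$ is required for $x_p$. Define the same for $y_0$. Since there is no exact return, such times $p$ tend to infinity with $k$.

We claim that, for large $k$, the points $x_0$ and $y_0$ are not both revisited at level $k$. Suppose $y_0$ is revisited at time $p$ and $x_0$ at time $p'$. Write $\approx$ for equality up to an error that tends to zero with $k$.

By (11), $\rho_ke^{\Lambda(n_k+n_{k+1})}\to0$. So, by (10), each of the two approximate equalities survives evolution for the other time. Since $x_t-y_t\to0$, we obtain

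$$x_{p+p'}\approx y_{p'}\approx x_0,\qquad x_{p+p'}\approx x_p\approx y_0.$$

This contradicts $x_0\ne y_0$ and proves the claim.

Suppose now that neither $(x,y)$ nor $(y,x)$ is $n_k$-isolated for any large $k$. A failure of (12) for $(x,y)$ has one of two forms:

1. $x$ returns near $x_0$ in the past or future, or $y$ comes near $x_0$ at a time $t\ge0$. Then $x_0$ is revisited.
2. $|y_{-\sigma_k}-x_0|\le\rho_k$ for some $0<\sigma_k\le n_k$. Then $y_0$ is revisited, by $x$ at time $\sigma_k$.

These revisits count at both levels $k$ and $k-1$. By the claim, the same point is revisited at all large levels, and the other at none. By symmetry we may assume that the revisited point is $y_0$. Then the second form occurs for all large $k$, and $\sigma_k\to\infty$.

Put $\Delta_k=|\sigma_{k+1}-\sigma_k|$. Evolve the earlier of the points $y_{-\sigma_k}$, $y_{-\sigma_{k+1}}$ for time $\Delta_k$. By (10) and $\kappa>\Lambda$,

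$$|x_{\Delta_k}-x_0|\le C\rho_ke^{\Lambda n_k}.$$

If $\Delta_k\ge\tau$, then $x_0$ is revisited at level $k$, which is excluded. If $\Delta_k<\tau$, then $|x_{\Delta_k}-x_0|\ge\Delta_k/C$, because $x_0$ is neither an equilibrium nor periodic. Hence $\sum_k\Delta_k<\infty$, contradicting $\sigma_k\to\infty$. ∎

### E. Density and openness

Given a small $G_0\in\mathcal G^s$, take $n_1$ large and $n_{k+1}=n_k/\beta$. Apply Lemma 5 at $n_1,n_2,\dots$ in turn, each time to the sum already constructed. The corrections converge in $\mathcal G^s$ and have total norm $O(1/n_1)$.

Since $\rho_{k+1}=\rho_ke^{-cn_k}$, the corrections after the $k$-th have total supremum norm at most

$$2\rho_{k+1}n_{k+1}^{-3}\le\rho_ke^{-cn_k}n_k^{-2}.$$

The limiting equation therefore has no $n_k$-isolated pair for any $k$. By Lemma 6 it has no fast pair, hence no strong connection. This proves density.

For openness, note from (7) and (8) that a short vertical chord grows by a factor of at least 3 at each backward step. Every strong connection therefore has its points $\delta_0$ apart at some time. Lemma 1 now shows that the absence of strong connections is a $C^1$-open property.

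## IV. What does the absence of connections imply?

We need a version of the criterion of Refs. [9,10] that gives invariance under every $S_t$. The first steps follow Ref. [9]. The last sweeps out the manifold from a hypersurface, as in Ref. [15].

**Proposition.** *Let $N$ be a decoupling index. A physical inertial manifold of dimension $N$ exists if and only if $A$ has no strong connection.*

Necessity is immediate. Short chords of $A$ lying in such a manifold are horizontal. A connection gives arbitrarily short, nonzero, vertical chords; if the two solutions merge, take a time just before they do. We now assume there is no connection and construct the manifold.

### A. Chords of invariant sets

For $u$ near $A$, let $F_u$ be the set of vectors whose images under all $Df^n(u)$ are vertical. By the usual cone argument [12], $F_u$ is a closed subspace of codimension $N$ that depends continuously on $u$. It extends the spurious bundle, and $DS_t^{-1}F_{S_tu}=F_u$.

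**Lemma 7.** *Let $K\supset A$ be a compact subset of $U$ with $f(K)\subset K$, containing no two distinct related points. Suppose that the closure of $K\setminus f(K)$ misses $A$. Suppose also that near each point of this closure, $K$ is a $C^1$ $N$-manifold, possibly with boundary, transverse to $F$. Then chords of $K$ have slope tending to zero as their endpoints tend to a common point of $A$.*

*Proof.* Suppose a sequence of such chords has slopes bounded below. The map $f$ is injective on $K$, with continuous inverse. Follow each pair backward until it separates to a small fixed distance or one point leaves $f(K)$. The number of steps tends to infinity.

By (7), the chords are vertical at all these steps except a bounded number of the most recent ones. A limit of the stopped pairs is therefore a related pair, so its two points coincide.

The stop was thus not caused by separation, and the common limit lies in the closure of $K\setminus f(K)$. There the stopped chords tend in direction, along a subsequence, to a tangent vector of $K$. This vector is not in $F$, so one of its iterates is horizontal. This contradicts the verticality of the chords. ∎

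### B. A manifold transverse to the spurious directions

Lemma 7 applies to $K=A$. The normalized chords of $A$ thus form a precompact set, and some finite-rank orthogonal projection $\Pi$ is bounded below on them and on the spaces $E_x$.

We use the following consequence of Whitney's extension theorem [9, Sec. 3]. A compact subset of $\mathbb R^m$ whose short chords approach a continuous field of $N$-planes lies in a $C^1$ $N$-submanifold tangent to those planes.

Apply this to $\Pi A$. Whitney's theorem for Hilbert-valued maps extends the inverse of $\Pi|_A$ to a $C^1$ right inverse of $\Pi$ that maps $\Pi E_x$ onto $E_x$. We obtain a $C^1$ manifold $M_0\supset A$ tangent to $E$ along $A$.

The map $S_1$ is an embedding of $M_0$ near $A$. Replacing $M_0$ by its image, we may assume that the velocity $Y(p)=\partial_tS_tp|_{t=0}$ is continuous on $M_0$.

By Lemma 1, related points sufficiently near $A$ stay close at all steps. Short chords of $M_0$ are horizontal. So, after shrinking $M_0$, no two of its points are related. By Lemma 2, each $u$ near $A$ is related to a unique point $\pi u\in M_0$, and $\pi$ is continuous.

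### C. The invariant manifold

Let $\bar Y$ be the projection of $Y$ onto $TM_0$ along $F$. It is a continuous vector field. If $p(t)$ is an integral curve on $[0,t_1]$ and $t_2>t_1$, then

$$\frac d{dt}S_{t_2-t}\,p(t)=DS_{t_2-t}\,(\bar Y-Y)\in F.$$

By (8) and (9), the endpoints of a curve tangent to $F$ are related. Hence $p(t_1)=\pi S_{t_1}p(0)$.

Integral curves exist by Peano's theorem, and this formula makes them unique in both time directions. It also shows that $A$ is invariant and asymptotically stable for $\bar Y$.

Wilson's converse Lyapunov theorem [16] applies to compact asymptotically stable invariant sets of continuous, uniquely integrable vector fields. It gives a $C^1$ function $W\ge0$ near $A$ in $M_0$ that vanishes exactly on $A$ and satisfies $dW(\bar Y)<0$ elsewhere. For small $\epsilon$, the level set $\Gamma=\{W=\epsilon\}$ is a compact hypersurface transverse to $\bar Y$. Define

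$$M=A\cup\bigcup_{t>0}S_t\Gamma,\qquad\bar M=M\cup\Gamma.$$

Every $\bar Y$-orbit in $\{0<W\le\epsilon\}$ meets $\Gamma$ exactly once. Thus $\pi$ is a continuous bijection from the compact set $\bar M$ onto $\{W\le\epsilon\}$. So $M$ is a topological $N$-manifold, and no two points of $\bar M$ are related.

Along $\Gamma$, the space $T\Gamma\oplus\mathbb RY$ is complementary to $F$. Since $DS_t$ is injective modulo $F$, the set $\bar M\setminus A$ is a $C^1$ manifold with boundary, transverse to $F$.

Lemma 7 now applies to $K=\bar M$. By invariance of domain, $M$ is a graph over an open subset of $E_x$ near each $x\in A$. The graph is strictly differentiable at points of $A$, with tangent space $E$, and is $C^1$ elsewhere. Hence $M$ is $C^1$.

Finally, for any solution, $\pi S_tu$ eventually lies in $\{W<\epsilon\}$. Then $S_tu$ is related to a point of $M$, and the two solutions converge exponentially by (8). This proves the Proposition. ∎

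### D. Proof of Theorem 1 and of the Corollary

Let $G$ belong to the open and dense set of Sec. III E. Points of $A_G$ with the same image are related, so $f_G$ is injective on $A_G$. The invariant cones (7) and (8) then give a splitting (2) of index $N$ over $A_G$.

Its two bundles lie strictly inside the horizontal and vertical cones, so it defines the same strong connections. The Proposition, applied to $\mathcal N+G$, proves Theorem 1.

For the Corollary, fix $\Lambda$ and choose $c$ with $(s+1)\beta\le1/2$. Take $d$ satisfying (4) and a decoupling index $J>9d$. The right side of (5) is then less than $3/4$, and $\nu$ is fixed.

At a decoupling index $N$, (2) gives

$$\|DS_t|_F\|^{N+1}\le C\,\|DS_t|_F\|\,|\det DS_t|_E|\le C\,\|{\wedge^{N+1}}DS_t\|.$$

So $\lambda$ may be any number below $-q_{N+1}/(N+1)$, and this bound tends to infinity. Thus (5) holds for all large decoupling indices $N$. ∎

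## V. Reaction-diffusion systems with persistent connections

### A. Definition of the system

Let $p\ge5$ be odd and $0<\mu<1$. Put $R=2u_1^2+pu_2^2$ and $\Phi=u_2^2-u_1^p$. Consider

$$(\dot u_1,\dot u_2)=h(R)\,(2u_1,pu_2)-b(R)\,\Phi\nabla\Phi,\tag{15}$$

$$\dot\xi_j=\mu\,\xi_j\frac{1-\xi_j^2}{1+\xi_j^2},\qquad\dot y_j=-2y_j+g(u_1,u_2)\sin\xi_j,\qquad1\le j\le k-1.\tag{16}$$

The smooth functions are chosen as follows.

- $h=-1$ outside $(1,4)$, and $h$ has exactly two zeros $R_1<R_2$, both simple.
- $b\ge0$ is supported in $[1/2,5]$ and is a large constant on $[1,4]$.
- $g$ has compact support, is odd in $u_2$, and vanishes for $R\le1/2$. It is nonnegative for $u_2>0$, and positive on $\{\Phi=0,\ u_2>0,\ 1\le R\le4\}$.

Direct computation gives

$$\dot\Phi=\big(2ph-b|\nabla\Phi|^2\big)\Phi,\qquad\dot R=h\,(8u_1^2+2p^2u_2^2)-4pb\,\Phi^2.$$

For large $b$, the coefficient of $\Phi$ is at most $-2p$ everywhere. The attractor of (15) therefore lies on the cusp $(u_1,u_2)=(\zeta^2,\zeta^p)$, on which $\dot\zeta=h\zeta$.

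It is the arc $|\zeta|\le\zeta_2$, with equilibria $0,\pm\zeta_1,\pm\zeta_2$. We choose the slopes of $h$ so that the exponents along the arc are $\mu$ at $\pm\zeta_1$ and $-2$ at $\pm\zeta_2$.

The full attractor is the graph over $|\zeta|\le\zeta_2$, $|\xi_j|\le1$ given by $y_j=\operatorname{sign}(\zeta)\,\Upsilon(|\zeta|,\xi_j)$. Here

$$\Upsilon=\int_{-\infty}^0e^{2t}g(u(t))\sin\xi_j(t)\,dt$$

is evaluated along the backward orbit. For $0<\zeta<\zeta_1$ and $|\xi_j|<1$, we have $\Upsilon(\zeta,0)=0$ and $\partial_\xi\Upsilon>0$.

The vector field is globally Lipschitz. Adding a sufficiently strong diffusion on the circle gives a reaction-diffusion system whose attractor consists of these spatially constant states [17]. All new exponents can be made less than $-p$.

### B. Results

**Exponents.** Let $E$ be spanned by the tangent line of the cusp and all $\xi$ and $y$ directions. This bundle is invariant, has dimension $2k-1$, and is continuous also at $\zeta=0$.

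All invariant measures are supported on equilibria. There the exponents in $E$ belong to $\{\mu,-\mu,-2\}$, with at most $k$ different from $-2$. The transverse exponents are at most $-p$. A strict gap for every invariant measure implies uniform domination, so $N=2k-1$ is a decoupling index.

It is the least one. At the saddles $(\pm\zeta_1,\xi=0)$ there are $k$ unstable directions, which excludes indices below $k$. At the origin the exponents numbered $k,\dots,2k-1$ all equal $-2$, which excludes the indices $k,\dots,2k-2$.

In (3) and (4) we may take

$$\Lambda=2\mu,\quad\lambda=p-1,\quad\nu=3,\quad c=2,\quad d=k(1+\mu).$$

Letting $\mu\to0$ and $p\to\infty$ gives the limits stated in Theorem 2. Since $d/N\to k/(2k-1)$, which is close to $1/2$ for large $k$, the optimality of the number 2 will follow from assertion 2.

**No manifold of dimension $N$.** Consider limiting directions of chords of the attractor at the origin. They include the $u_1$ and $\xi_j$ axes. Chords joining $\pm\zeta$ at $\xi=0$ give the $u_2$ axis.

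Next join $\pm\zeta$ at $\xi_j=\zeta$, with the other $\xi$ coordinates zero. The integral above gives $\Upsilon(\zeta,\zeta)\ge\zeta^{3+\mu}/C\gg\zeta^p$, so these chords give the $y_j$ axis. The limiting chords span $2k>N$ dimensions. This proves assertion 1.

**Persistence.** Let $D$ be a small disc about the origin in the $N$-plane of constant states with $u_2=0$. Lemma 2 defines a map $\pi_G$ onto $D$ from a neighborhood of the origin, continuous in the point and in $G$. For $R\le1/2$ the variable $u_2$ decouples from the others. So, on the attractor near the origin, $\pi_0$ simply sets $u_2$ to zero.

Fix a small $\zeta_0>0$. Let $v_+(\xi)$ be the point of the attractor with coordinates $(\zeta_0,\xi)$, and $v_-(\zeta,\xi')$ the point with coordinates $(-\zeta,\xi')$. For $\zeta$ near $\zeta_0$ and small $\xi,\xi'$, these points lie on the unstable manifolds of the two saddles. We have

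$$\pi_0v_+-\pi_0v_-=\Big(\zeta_0^2-\zeta^2,\ \ \xi-\xi',\ \ \big(\Upsilon(\zeta_0,\xi_j)+\Upsilon(\zeta,\xi'_j)\big)_j\Big).$$

This map of $2k-1$ variables into $\mathbb R^{2k-1}$ has a nondegenerate zero at $\zeta=\zeta_0$, $\xi=\xi'=0$.

The saddles are hyperbolic. Compact pieces of their unstable manifolds therefore move continuously with $G$ and remain in $A_G$. By Brouwer degree, the zero persists for all small $G$.

The two corresponding points have $u_2$ of opposite signs and are related to the same point of $D$. They form a strong connection. The necessity part of the Proposition proves assertion 2. ∎

## VI. Discussion

We have shown that hyperbolic decoupling does not by itself produce an inertial manifold of the same dimension, but that it does so generically under (5). A normally hyperbolic inertial manifold always makes its dimension a decoupling index. So, whenever the least decoupling index carries no strong connection, it is exactly the least dimension of such a manifold, as proposed in Ref. [4].

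The closest earlier results are the criteria of Bonatti and Crovisier [9] and Chen [10]. For flows, Chow, Liu and Yi [18] constructed center manifolds of invariant sets under geometric assumptions on those sets. The new step here is the generic removal of connections. Its dimension count resembles that of the fractal embedding theorem [19], where the set being embedded is fixed. Perturbing an orbit at a point where it does not return too closely is an idea used by Kaloshin and Hunt [20] for periodic orbits. The example of Sec. V is modeled on the Whitney umbrella, and for $k=1$ it is the familiar picture of two orbits entering a node from the same side.

Known obstructions to normally hyperbolic inertial manifolds, such as those of Ref. [21], are failures of domination. Theorem 1 says that, in its range, generic equations have no further obstruction. By openness, the series in Sec. III E can be truncated, so an arbitrarily small $C^\infty$ perturbation with finite-dimensional range already suffices.

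The results have limits. They assume decoupling on the whole global attractor, whereas simulations test typical trajectories. The perturbations are nonlocal and need not respect translation symmetry. Coupled maps are not treated.

Most importantly, the theorems do not settle the conjecture for the unperturbed KS equation. At length $96$, Ref. [4] reports 43 physical modes and a Kaplan-Yorke dimension of about $21.6$. These values lie at the borderline $N\approx2d$ and do not satisfy (5). Theorem 2 shows that below this borderline the counts alone cannot decide the question, so two-point tests such as those of Refs. [6,8] supply information that the Lyapunov spectrum cannot.

## References

[1] C. Foias, G. R. Sell, and R. Temam, J. Differ. Equations **73**, 309 (1988).

[2] J. Mallet-Paret and G. R. Sell, J. Am. Math. Soc. **1**, 805 (1988).

[3] S. Zelik, Proc. R. Soc. Edinburgh A **144**, 1245 (2014).

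[4] K. A. Takeuchi, H.-l. Yang, F. Ginelli, G. Radons, and H. Chaté, Phys. Rev. E **84**, 046214 (2011).

[5] H.-l. Yang, K. A. Takeuchi, F. Ginelli, H. Chaté, and G. Radons, Phys. Rev. Lett. **102**, 074102 (2009).

[6] H.-l. Yang and G. Radons, Phys. Rev. Lett. **108**, 154101 (2012).

[7] X. Ding, H. Chaté, P. Cvitanović, E. Siminos, and K. A. Takeuchi, Phys. Rev. Lett. **117**, 024101 (2016).

[8] P. V. Kuptsov, arXiv:2612.07829.

[9] C. Bonatti and S. Crovisier, J. Inst. Math. Jussieu **15**, 785 (2016); arXiv:1401.2452.

[10] D. Chen, arXiv:1905.09764.

[11] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).

[12] M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds* (Springer, 1977).

[13] A. Douady and J. Oesterlé, C. R. Acad. Sci. Paris A **290**, 1135 (1980).

[14] N. Linial and M. Saks, Combinatorica **13**, 441 (1993).

[15] P. Constantin, C. Foias, B. Nicolaenko, and R. Temam, *Integral Manifolds and Inertial Manifolds for Dissipative Partial Differential Equations* (Springer, 1989).

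[16] F. W. Wilson, Trans. Am. Math. Soc. **139**, 413 (1969); see also A. Fathi and P. Pageault, *ibid.* **371**, 1677 (2019).

[17] E. Conway, D. Hoff, and J. Smoller, SIAM J. Appl. Math. **35**, 1 (1978).

[18] S.-N. Chow, W. Liu, and Y. Yi, J. Differ. Equations **168**, 355 (2000).

[19] T. Sauer, J. A. Yorke, and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).

[20] V. Yu. Kaloshin and B. R. Hunt, Ann. Math. **165**, 89 (2007).

[21] J. Mallet-Paret, G. R. Sell, and Z. Shao, Indiana Univ. Math. J. **42**, 1027 (1993).
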